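\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\ubc}{ubc}
\DeclareMathOperator{\SCD}{SCD}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cconv}{\overline{\conv}}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
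\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Ball coverings of spaces of operators]{Ball coverings of spaces of operators and slicely countably determined sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langemets, M\~ottus and Saealle proved that the dual of a separable Banach space $X$ has ball-covering index $\bc(X^*)=1$ exactly when $B_X$ is slicely countably determined (SCD). We extend this theorem to all values of the index and to spaces of operators. If $\bc(Y)=1$, in particular if $Y$ is separable, then $\cL(X,Y)$ has the ball-covering property if and only if $X^*$ has it. Both indices then equal the inradius of the set of SCD points of $B_X$. It follows that $\cL(X)$ has the ball-covering property if and only if $X^*$ does, and that $B_{X\pten Y}$ is SCD if and only if $B_X$ and $B_Y$ are. The hypothesis on $Y$ is sharp: $X^*$ and $Y$ may have the uniform ball-covering property, with indices arbitrarily close to $1$, while $\bc(\cL(X,Y))=-1$. We also characterize the spaces $X$ for which the ball-covering property, its index, or its uniform index passes from every $Y$ to $\cL(X,Y)$.
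\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in[-1,1)$. Following A.~Guirao, A.~Lissitsin and V.~Montesinos \cite{GLM}, we say that a Banach space $Z$ has the \emph{$\alpha$-BCP} if there are open balls with
\[
S_Z\subset\bigcup_{n=1}^\infty B(z_n,r_n)\qquad\text{and}\qquad \|z_n\|\geq r_n+\alpha\quad(n\in\N).
\]
The case $\alpha=0$ is L.~Cheng's \emph{ball-covering property} (BCP) \cite{Cheng}. The \emph{ball-covering index} $\bc(Z)$ is the supremum of the admissible $\alpha$, and is $-1$ if there are none. If some $\alpha>0$ is admissible with bounded radii, then $Z$ has the \emph{uniform ball-covering property} (UBCP) of Z.~Luo and B.~Zheng \cite{LZ}. We write $\ubc(Z)$ for the supremum of such $\alpha$, and put $\ubc(Z)=0$ if $Z$ fails the UBCP. Separable spaces satisfy $\bc(Z)=\ubc(Z)=1$.

Our starting point is a theorem of J.~Langemets, E.~M\~ottus and N.~Saealle \cite[Theorem~3.1]{LMS}: for separable $X$, one has $\bc(X^*)=1$ if and only if $B_X$ is a slicely countably determined (SCD) set in the sense of \cite{AKMMS}. They applied it to spaces of operators between separable spaces. They proved that $\bc(\cL(X,Y^*))=1$ if $B_X$ is SCD and $B_Y$ is the closed convex hull of its denting points \cite[Theorem~4.1]{LMS}. They also proved that $\cL(X,Y^*)$ has the UBCP if both balls are closed convex hulls of uniformly strongly exposed sets \cite[Theorem~4.5]{LMS}.

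In the other direction, M.~Liu, R.~Liu, J.~Lu and B.~Zheng \cite[Theorem~3.2]{LLLZ} showed that the BCP of $\cL(X,Y)$ forces that of $X^*$ and $Y$. A.~Mishra, K.~Paul, D.~Sain and S.~Sohel \cite{MPSS} obtained the converse when the strongly exposing functionals are dense in $X^*$, or the points of Fr\'echet smoothness are dense in $Y$. This includes the cases where $X$ or $Y^*$ has the Radon--Nikod\'ym property. Other sufficient conditions use approximation properties or unconditional bases \cite{BLS,LS,SZ}.

Our first result shows that no assumption of either kind is needed when $Y$ is separable (see Proposition~\ref{prop:index} and Theorem~\ref{thm:main}). We write $\SCD(B_X)$ for the set of SCD points of $B_X$, introduced in \cite{LLMRZ}.

\begin{thmA}
Let $X$ be a separable Banach space and let $\bc(Y)=1$. Then $\cL(X,Y)$ has the BCP if and only if $X^*$ has the BCP. Moreover, for $0<t\leq1$,
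\[
\bc(\cL(X,Y))\geq t\iff \bc(X^*)\geq t\iff tB_X\subset\SCD(B_X).
\]
\end{thmA}

The theorem of \cite{LMS} is the case $Y=\R$, $t=1$. The second equivalence is a short quantitative extension of the argument given there. The substance of Theorem~A is the passage to operators, which has the following consequences (see Corollary~\ref{cor:main}).

\begin{thmB}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item[(a)] $\bc(\cL(X,Y))=1$ if and only if $B_X$ is SCD and $\bc(Y)=1$.
\item[(b)] $B_{X\pten Y}$ is SCD if and only if $B_X$ and $B_Y$ are SCD.
\item[(c)] $\cL(X)$ has the BCP if and only if $X^*$ has the BCP.
\end{enumerate}
\end{thmB}

Parts (a) and (b) remove the hypothesis on denting points from \cite[Theorem~4.1]{LMS} and \cite[Corollary~4.3]{LLMRZ}. The uniform analogue of (c) is false, even for separable reflexive $X$ (see Proposition~\ref{prop:reflexive}).

It is natural to hope that $\cL(X,Y)$ has the BCP whenever $X^*$ and $Y$ do. This fails, and the value $1$ in Theorem~A cannot be lowered at all (see Theorems~\ref{thm:c0} and~\ref{thm:dual}).

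\begin{thmC}
Let $0<b<1$.
\begin{enumerate}
\item[(a)] There are a space $X$ isomorphic to $c_0$ and a space $Y$ with $\ubc(Y)\geq b$ such that $\cL(X,Y)$ fails the $(-1)$-BCP.
\item[(b)] There is a separable space $X$ with $\ubc(X^*)\geq b$ and $\bc(\cL(X,X^*))=-1$.
\end{enumerate}
\end{thmC}

The construction behind Theorem~C also identifies the domains that work for all ranges (see Theorems~\ref{thm:cone} and~\ref{thm:dent}).

\begin{thmD}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item[(a)] $\cL(X,Y)$ has the BCP for every $Y$ with the BCP if and only if, for every closed subspace $N\neq X$, there is $x\notin N$ such that each cone $N+(0,\infty)B(x,\eps)$, $\eps>0$, contains a slice of $B_X$.
\item[(b)] $\bc(\cL(X,Y))=\bc(Y)$ for every $Y$ with the BCP if and only if $B_X$ is the closed convex hull of its denting points.
\item[(c)] $\ubc(\cL(X,Y))=\ubc(Y)$ for every $Y$ if and only if for each $\eps>0$ there is $\delta>0$ such that every slice of $B_X$ of depth $\eps$ contains a slice of depth $\delta$ and diameter at most $\eps$.
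\end{enumerate}
\end{thmD}

The condition in (c) holds if $B_X$ is the closed convex hull of a uniformly strongly exposed set. Thus (c) contains \cite[Theorems~3.6 and~4.5]{LMS}, requires a geometric hypothesis on one space only, and has a converse.

Section~\ref{sec:prelim} translates ball coverings into statements about slices. Theorems~A and~B are proved in Section~\ref{sec:main}, Theorem~C in Section~\ref{sec:counter}, and Theorem~D in Section~\ref{sec:domains}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}
Banach spaces are real and nonzero. The conjugate exponent of $p$ is $p'$. For $f\in X^*$ and $y\in Y$, the operator $x\mapsto f(x)y$ is denoted by $f\otimes y$. For $T\in\cL(X,Y)$, $U\subset X$ and $V\subset Y^*$, we put
\[
T(U,V):=\{y^*(Tx): x\in U,\ y^*\in V\}.
\]
We use the isometric identification $(X\pten Y)^*=\cL(X,Y^*)$.

\subsection{Slices and SCD sets}
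A set $K\subset B_{Z^*}$ is \emph{norming} if $\|z\|=\sup_{\kappa\in K}\kappa(z)$ for all $z\in Z$. For $a\in S_Z$ and $\delta>0$, the set
\[
S(K,a,\delta):=\{\kappa\in K:\kappa(a)>1-\delta\}
\]
is then a \emph{slice of $K$ of depth $\delta$}. Taking $Z=X^*$ and $K=B_X$ gives the usual slices of $B_X$. Taking $K=B_{Z^*}$ gives the weak$^*$ slices. A family of slices has \emph{uniform depth} if the depths are bounded away from $0$.

For a family $\cS$ of nonempty subsets of $B_{Z^*}$, define
\[
h_\cS(z):=\sup_{S\in\cS}\ \inf_{\kappa\in S}\kappa(z)\qquad(z\in Z).
\]
This function is positively homogeneous and $1$-Lipschitz.

\begin{definition}[\cite{AKMMS,LLMRZ}]
The ball $B_X$ is \emph{SCD} if there is a countable family of slices of $B_X$ such that every slice contains one of its members. A point $x\in B_X$ is an \emph{SCD point} if there is a countable family of slices such that every slice containing $x$ contains one of its members.
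\end{definition}

\subsection{Ball-covering properties}
Call a countable set $\cA\subset Z\setminus\{0\}$ a \emph{set of $\alpha$-centres} if for each $z\in S_Z$ some $a\in\cA$ satisfies $\|a\|-\|a-z\|>\alpha$. The $\alpha$-BCP means that such a set exists. Bounded radii correspond to bounded sets of centres, since balls missing $S_Z$ may be discarded.

The next lemma is the argument of \cite[Theorem~3.1]{LMS}, carried out for an arbitrary norming set and a fixed $\alpha$.

\begin{lemma}\label{lem:slices}
Let $K\subset B_{Z^*}$ be symmetric and norming, and let $\alpha\in[-1,1)$.
\begin{enumerate}
\item[(a)] $Z$ has the $\alpha$-BCP if and only if $h_\cS>\alpha$ on $S_Z$ for some countable family $\cS$ of slices of $K$.
\item[(b)] If such a family has uniform depth, then $\ubc(Z)\geq\alpha$. If $0<\alpha<\ubc(Z)$, then such a family of uniform depth exists.
\item[(c)] $\bc(Z)=1$ if and only if there is a countable family of slices of $K$ such that every slice of $K$ contains one of its members.
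\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=S(K,a,\delta)$, $\lambda=2/\delta$, $z\in S_Z$ and $c=\inf_{\kappa\in S}\kappa(z)$. If $\kappa\in S$, then $\kappa(\lambda a-z)\leq\lambda-c$. If $\kappa\in K\setminus S$, then $\kappa(\lambda a-z)\leq\lambda-1\leq\lambda-c$. Hence $\|\lambda a\|-\|\lambda a-z\|\geq c$. So a family as in (a) yields a set of $\alpha$-centres, which is bounded if the depth is uniform.

Conversely, let $a\neq0$ and $j\in\N$. On the slice $\{\kappa\in K:\kappa(a)>\|a\|-1/j\}$, which has depth $1/(j\|a\|)$, we have
\[
\kappa(z)\geq\|a\|-\|a-z\|-1/j .
\]
Letting $a$ run through a set of $\alpha$-centres and $j$ through $\N$ completes (a). For (b), use a bounded set of $\alpha'$-centres with $\alpha'>\alpha$, and a single $j$ with $1/j<\alpha'-\alpha$.

A countable union of countable families is countable. So by (a), $\bc(Z)=1$ if and only if $h_\cS=1$ on $S_Z$ for some countable family $\cS$ of slices. This is (c).
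\end{proof}

\begin{lemma}\label{lem:product}
Let $\cU$ be a countable family of slices of $B_X$, let $\cV$ be a countable family of weak$^*$ slices of $B_{Y^*}$, and let $\alpha\in[-1,1)$. Suppose that for every $T\in S_{\cL(X,Y)}$ there are $U\in\cU$ and $V\in\cV$ with $\inf T(U,V)>\alpha$. Then $\cL(X,Y)$ has the $\alpha$-BCP. If both families have uniform depth, then $\ubc(\cL(X,Y))\geq\alpha$.
\end{lemma}

\begin{proof}
The functionals $T\mapsto y^*(Tx)$, with $x\in B_X$ and $y^*\in B_{Y^*}$, form a symmetric norming set $K$. Let $U=S(B_X,f,\delta_1)$, $V=S(B_{Y^*},y,\delta_2)$ and $\delta=\min\{\delta_1,\delta_2,1\}$. If $f(x)y^*(y)>1-\delta$, then $(x,y^*)$ or $(-x,-y^*)$ lies in $U\times V$. Hence every value of $T$ on $S(K,f\otimes y,\delta)$ belongs to $T(U,V)$, and Lemma~\ref{lem:slices} applies.
\end{proof}

For $\alpha=0$, the following lemma is \cite[Theorem~3.2]{LLLZ}, and the same proof works in general.

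\begin{lemma}\label{lem:descent}
Let $\alpha\in[0,1)$. If $\cL(X,Y)$ has the $\alpha$-BCP, then so do $X^*$ and $Y$. Also, $\ubc(\cL(X,Y))\leq\ubc(Y)$.
\end{lemma}

\begin{proof}
Let $\cA$ be a set of $\alpha$-centres and fix $f\in S_{X^*}$. For each $A\in\cA$ choose $x_{A,j}\in B_X$ with $\|Ax_{A,j}\|\to\|A\|$. Given $y\in S_Y$, take $A\in\cA$ with $\|A\|-\|A-f\otimes y\|>\alpha$. For large $j$, the vector $v=Ax_{A,j}$ and the scalar $t=f(x_{A,j})$ satisfy $\|v\|-\|v-ty\|>\alpha$. Thus $\alpha<|t|\leq1$ and
\[
\|v/t\|-\|v/t-y\|>\alpha.
\]
So the nonzero vectors $Ax_{A,j}/f(x_{A,j})$ with $|f(x_{A,j})|>\alpha$ form a set of $\alpha$-centres for $Y$. It is bounded if $\alpha>0$ and $\cA$ is bounded. For $X^*$, fix $y$ instead of $f$ and argue with the adjoints.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The index of a dual space}

\begin{proposition}\label{prop:index}
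Let $X$ be a separable Banach space.
\begin{enumerate}
\item[(a)] For $0\leq t\leq1$, we have $\bc(X^*)\geq t$ if and only if $tB_X\subset\SCD(B_X)$.
\item[(b)] For $0<t<1$, we have $\bc(X^*)\geq-t$ if and only if there are slices $U_n$ of $B_X$ such that $\dist(0,\conv\{x_n:n\in\N\})\leq t$ whenever $x_n\in U_n$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $-1<s\leq1$. Taking countable unions in Lemma~\ref{lem:slices}(a), we see that $\bc(X^*)\geq s$ if and only if $h_\cU\geq s$ on $S_{X^*}$ for some countable family $\cU$ of slices of $B_X$.

(a) Suppose that $h_\cU\geq t$ on $S_{X^*}$. If $x\in tB_X$ lies in $S(B_X,f,\delta)$, then $1-\delta<t\leq h_\cU(f)$, so this slice contains a member of $\cU$. Hence $x$ is an SCD point.

Conversely, let $(x_j)$ be a dense sequence in $tB_X$ consisting of SCD points, and let $\cU$ be the union of the corresponding families. If $f\in S_{X^*}$ and $c<t$, then the slice $\{x\in B_X:f(x)>c\}$ contains some $x_j$. It therefore contains a member of $\cU$, and $h_\cU(f)\geq c$.

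(b) For $\cU=\{U_n:n\in\N\}$, the number $h_\cU(f)$ is the infimum of $\sup_nf(x_n)$ over all choices $x_n\in U_n$. By the Hahn--Banach theorem, $\sup_nf(x_n)\geq-t$ for all $f\in S_{X^*}$ if and only if $\dist(0,\conv\{x_n:n\in\N\})\leq t$.
\end{proof}

\subsection{BCP in spaces of operators}
To use Lemma~\ref{lem:product}, we need a lower bound for $T$ on a product of two slices. The hypothesis on $X^*$ only provides one on sets of the form $U\times\{y^*\}$. The next lemma bridges this gap. Its scheme is that of the classical arguments on separate and joint continuity (cf.\ \cite{Namioka}). The additional point is that the nested sets remain slices, which we achieve by small perturbations in the manner of \cite{Lind}.

\begin{lemma}\label{lem:key}
Let $T\in S_{\cL(X,Y)}$, let $0\leq\gamma\leq1$, and let $\cU$ be a countable family of nonempty subsets of $B_X$. Suppose that
\begin{equation}\label{eq:bad}
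\inf T(U,V)\leq\gamma\quad\text{for every $U\in\cU$ and every weak$^*$ slice $V$ of $B_{Y^*}$.}
\end{equation}
Then for every $\eps\in(0,1)$ there is $y_0^*\in B_{Y^*}$ with $\|T^*y_0^*\|\geq1-\eps$ and $h_\cU(T^*y_0^*)\leq\gamma$.
\end{lemma}

\begin{proof}
Let $(U_k)_{k\geq1}$ list every member of $\cU$ infinitely often. Choose $x_0\in B_X$ with $\|Tx_0\|>1-\eps$ and put $V_0=\{y^*\in B_{Y^*}:y^*(Tx_0)>1-\eps\}$. We construct weak$^*$ slices $V_0\supset V_1\supset\cdots$ and points $x_k\in U_k$ such that
\begin{equation}\label{eq:nested}
y^*(Tx_k)<\gamma+2/k\qquad(y^*\in V_k,\ k\geq1).
\end{equation}

Suppose that $V_{k-1}$ has been chosen. It contains a slice $S(B_{Y^*},y,\delta)$ with $\delta\leq1$. Put $t=\delta/4$. Applying \eqref{eq:bad} to $U_k$ and $S(B_{Y^*},y,t/k)$, we find $x_k\in U_k$ and $v^*\in B_{Y^*}$ with
\[
v^*(y)>1-t/k\qquad\text{and}\qquad v^*(Tx_k)<\gamma+1/k.
\]
Define
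\[
V_k:=\{y^*\in B_{Y^*}:y^*(y-tTx_k)>1-t(\gamma+2/k)\}.
\]
Since $v^*\in V_k$ and $y-tTx_k\neq0$, this is a weak$^*$ slice. Let $y^*\in V_k$. From $y^*(y)\leq1$ we get \eqref{eq:nested}. From $y^*(Tx_k)\geq-1$ we get
\[
y^*(y)>1-t(\gamma+2/k)-t\geq1-4t=1-\delta.
\]
Hence $V_k\subset V_{k-1}$, and the construction is complete.

By compactness, the weak$^*$ closures of the sets $V_k$ have a common point $y_0^*$. It satisfies $y_0^*(Tx_0)\geq1-\eps$ and $y_0^*(Tx_k)\leq\gamma+2/k$ for all $k\geq1$. Each $U\in\cU$ contains $x_k$ for infinitely many $k$, so $\inf_UT^*y_0^*\leq\gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be Banach spaces with $\bc(Y)=1$. Then $\cL(X,Y)$ has the BCP if and only if $X^*$ has the BCP, and in this case $\bc(\cL(X,Y))=\bc(X^*)$.
\end{theorem}

\begin{proof}
Let $X^*$ have the $\alpha$-BCP, where $\alpha\geq0$, and let $\eps\in(0,1)$. Put $\gamma=(1-\eps)\alpha$. In view of Lemma~\ref{lem:descent}, it suffices to show that $\cL(X,Y)$ has the $\gamma$-BCP. Note that $\gamma=0$ when $\alpha=0$.

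By Lemma~\ref{lem:slices}(a), there is a countable family $\cU$ of slices of $B_X$ with $h_\cU(f)>\alpha\|f\|$ for all $f\neq0$. By Lemma~\ref{lem:slices}(c), there is a countable family $\cV$ of weak$^*$ slices of $B_{Y^*}$ such that every weak$^*$ slice contains one of its members.

Let $\|T\|=1$. If \eqref{eq:bad} held, Lemma~\ref{lem:key} would give $f\in X^*$ with $\|f\|\geq1-\eps$ and $h_\cU(f)\leq\gamma\leq\alpha\|f\|$, which is impossible. So $\inf T(U,V)>\gamma$ for some $U\in\cU$ and some weak$^*$ slice $V$. After shrinking $V$, we may assume that $V\in\cV$. Now apply Lemma~\ref{lem:product}.
\end{proof}

Together with Proposition~\ref{prop:index}, this proves Theorem~A.

\begin{corollary}\label{cor:main}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item[(a)] $\bc(\cL(X,Y))=1$ if and only if $B_X$ is SCD and $\bc(Y)=1$.
\item[(b)] $B_{X\pten Y}$ is SCD if and only if $B_X$ and $B_Y$ are SCD.
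\item[(c)] $\cL(X)$ has the BCP if and only if $X^*$ has it, and then $\bc(\cL(X))=\bc(X^*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:slices}(c), the unit ball of a space is SCD exactly when the dual has index $1$. So (a) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:descent}, and (b) is (a) applied to $\cL(X,Y^*)$. If $X^*$ has the BCP, then $X$ is separable \cite[Remark~11.2]{GLM}, so $\bc(X)=1$. Theorem~\ref{thm:main} and Lemma~\ref{lem:descent} now give (c).
\end{proof}

\begin{remark}
The centres produced by Lemma~\ref{lem:product} have rank one, and Lemma~\ref{lem:descent} tests only rank-one operators. Hence Theorem~\ref{thm:main} holds for every subspace of $\cL(X,Y)$ containing the finite-rank operators.
\end{remark}

\begin{remark}
Let $Y$ be any separable space. If $X$ is separable and does not contain $\ell_1$, then $B_X$ is SCD \cite{AKMMS}, so $\bc(\cL(X,Y))=1$. If $X$ has an unconditional basis with constant $C<2$, then the proof of \cite[Proposition~3.4]{LMS} gives $\bc(X^*)\geq2-C$, so $\bc(\cL(X,Y))\geq2-C$. For every $C>1$, the ball of such a space can fail to be SCD \cite{RR}. Theorem~A thus applies to indices strictly between $0$ and $1$.
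\end{remark}

\subsection{UBCP in spaces of operators}
Theorem~\ref{thm:main} has no analogue with bounded radii.

\begin{proposition}\label{prop:reflexive}
Let $\mathbb T=\R/\mathbb Z$ and $X=\big(\bigoplus_{n\geq1}L_{1+1/n}(\mathbb T)\big)_{\ell_2}$. Then $X$ is separable and reflexive, and $\bc(\cL(X))=1$, but $\cL(X)$ fails the UBCP.
\end{proposition}

\begin{proof}
Only the last assertion needs proof. Suppose that $\alpha>0$ and that $\cA$ is a set of $\alpha$-centres of norm at most $r$. Choose $m$ with $rm^{-1/2}<\alpha/3$ and put $N=2m^2$. Then choose $n$ such that $p=1+1/n$ satisfies $r(1-N^{-1/p'})<\alpha/3$.

For $s\in\mathbb T$, let $T_s$ act on the $n$th summand as translation by $s$ and annihilate the other summands. Since $\mathbb T$ is uncountable, there are $A\in\cA$ and distinct $s_1,\dots,s_m$ with
\begin{equation}\label{eq:translations}
\|A-T_{s_j}\|<\|A\|-\alpha\qquad(1\leq j\leq m).
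\end{equation}
Split $\mathbb T$ into equal half-open arcs, shorter than all distances between the $s_j$. Join two arcs $I,I'$ if $I'$ meets $I+s_j-s_l$ for some $j\neq l$. This graph has no loops, and its degrees are at most $2m(m-1)$, so it can be coloured with $N$ colours. We obtain a partition $E_1,\dots,E_N$ of $\mathbb T$ such that, for each $i$, the sets $E_i+s_1,\dots,E_i+s_m$ are disjoint.

Take $x\in B_X$ and $y^*\in B_{X^*}$ with $y^*(Ax)>\|A\|-\alpha/3$. The $n$th component $f$ of $A^*y^*$ satisfies $\|f1_{E_i}\|_{p'}\geq N^{-1/p'}\|f\|_{p'}$ for some $i$. Replace the $n$th component of $x$ by a function of the same norm that is supported in $E_i$ and norms $f1_{E_i}$. This lowers $y^*(Ax)$ by at most $r(1-N^{-1/p'})$.

For this new $x$, the $n$th component $g$ of $Ax$ satisfies $\|g1_{E_i+s_j}\|_p\leq rm^{-1/p}\leq rm^{-1/2}$ for some $j$. Redefine the $n$th component of $y^*$ to be $0$ on $E_i+s_j$. This lowers $y^*(Ax)$ by at most $rm^{-1/2}$. Now $y^*(Ax)>\|A\|-\alpha$ and $y^*(T_{s_j}x)=0$, contradicting \eqref{eq:translations}.
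\end{proof}

\section{Range spaces of index less than one}\label{sec:counter}

\subsection{A construction}
Let $Z$ be a separable Banach space. Call a countable family $\cF$ of nonempty subsets of $B_{Z^*}$ \emph{admissible} if $-F\in\cF$ whenever $F\in\cF$, and $\bigcup\cF$ is norming.

We construct a space containing uncountably many copies of $Z$. It has the BCP if $\cF$ detects the nonzero vectors of $Z$. However, on most copies of $Z$, countably many given slices cannot localize functionals more precisely than the members of $\cF$ do. Two ingredients are borrowed. The vectors $u_m$ below follow Schachermayer's renorming of $c_0$ with property $\alpha$ \cite[Proposition~3.1]{Sch}. Avoiding countably many atoms is the usual way of showing that $C[0,1]^*$ fails the BCP.

Let $\Delta=\{0,1\}^\N$.

\begin{proposition}\label{prop:construction}
Let $\cF$ be admissible and $0<b<1$. There are a Banach space $Y=Y(Z,\cF,b)$, a symmetric norming set $K\subset B_{Y^*}$ and linear isometric embeddings $J_\xi:Z\to Y$, $\xi\in\Delta$, with the following properties.
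\begin{enumerate}
\item[(a)] If $h_\cF>0$ on $S_Z$, then $Y$ has the BCP. If $h_\cF\geq b$ on $S_Z$, then $\ubc(Y)\geq b$.
\item[(b)] If $D\subset Y$ is separable, then the following holds for all but countably many $\xi$. For each $\kappa\in K$ there is $F\in\cF$ such that every $z^*\in F$ admits a sequence $(\kappa_i)\subset K$ with
\[
J_\xi^*\kappa_i=z^*\quad(i\in\N)\qquad\text{and}\qquad\kappa_i(y)\to\kappa(y)\quad(y\in D).
\]
\item[(c)] If $Z=W^*$ and $\bigcup\cF\subset B_W$, then $Y=X^*$ for a separable space $X$ with $B_X=\cconv(K)$. Moreover, $J_\xi=Q_\xi^*$ for an operator $Q_\xi:X\to W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be the Banach space of $Z$-valued Borel measures $\mu$ on $\Delta$ of bounded variation that have a Bochner density $z_\mu:\Delta\to S_Z$ with respect to $|\mu|$. It carries the variation norm. A locally constant map $\phi:\Delta\to B_{Z^*}$ acts on $M$ by
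\[
\langle\phi,\mu\rangle=\int\phi(\xi)\big(z_\mu(\xi)\big)\,d|\mu|(\xi).
\]
Let $\cG=\{G_1,G_2,\dots\}$ be a countable family of nonempty subsets of $B_{Z^*}$. For a locally constant map $g:\Delta\to\cG$, let $V_g$ be the set of locally constant $\phi$ with $\phi(\xi)\in g(\xi)$ for all $\xi$. We claim that
\begin{equation}\label{eq:integral}
\sup_g\ \inf_{\phi\in V_g}\langle\phi,\mu\rangle\geq\int h_\cG(z_\mu)\,d|\mu|.
\end{equation}
Indeed, given $\eps>0$, choose $n$ such that the integral of $\max_{i\leq n}\inf_{z^*\in G_i}z^*(z_\mu)$ is within $\eps$ of the right-hand side. A Borel map $\Delta\to\{G_1,\dots,G_n\}$ selecting a maximizing set agrees with a locally constant map $g$ outside a set of $|\mu|$-measure less than $\eps$. This $g$ gives \eqref{eq:integral} up to $3\eps$.

From now on, $g$ takes values in $\cF$. Since $Z$ is separable, $\bigcup\cF$ has a countable norming subset. Applying \eqref{eq:integral} to the singletons of this subset, we obtain
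\begin{equation}\label{eq:norming}
\sup_g\ \sup_{\phi\in V_g}\langle\phi,\mu\rangle=\|\mu\|.
\end{equation}

There are countably many pairs $(g,w)$ in which $g:\Delta\to\cF$ is locally constant and $w$ is a finitely supported sequence with values in $\{0,\pm1\}$. List them as $(g_m,w_m)_{m\in\N}$, each pair occurring infinitely often. Define $u_m\in c_0$ by $u_m(m)=1$ and $u_m(n)=bw_m(n)$ for $n\neq m$. Put
\[
K_m:=V_{g_m}\times\{u_m\},\qquad K:=\bigcup_m\big(K_m\cup(-K_m)\big).
\]
On $Y:=M\oplus\ell_1$, define
\[
\|(\mu,a)\|:=\sup_{(\phi,u)\in K}\big(\langle\phi,\mu\rangle+\langle u,a\rangle\big).
\]
If $m\to\infty$ through the indices of a fixed pair $(g,w)$, then $\langle u_m,a\rangle\to b\langle w,a\rangle$. By \eqref{eq:norming}, it follows that
\[
\|\mu\|+b\|a\|_1\leq\|(\mu,a)\|\leq\|\mu\|+\|a\|_1 .
\]
So $Y$ is a Banach space, and $J_\xi z:=(z\delta_\xi,0)$ is an isometric embedding.

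(a) The vector $(0,e_m)$ has norm one. It takes the value $1$ on $K_m$ and values at most $b$ on the rest of $K$. Thus $K_m=S(K,(0,e_m),1-b)$, and $\cS=\{K_m:m\in\N\}$ is a family of slices of uniform depth. By \eqref{eq:integral} and the limit above,
\[
h_\cS(\mu,a)\geq\int h_\cF(z_\mu)\,d|\mu|+b\|a\|_1 .
\]
Under the first hypothesis, the right-hand side is positive for $(\mu,a)\neq0$. Under the second, it is at least $b\|(\mu,a)\|$. Lemma~\ref{lem:slices} gives (a).

(b) The map $\mu\mapsto\mu(\{\xi\})$ is continuous and $D$ is separable. Hence only countably many points are atoms of the measure part of some element of $D$. Let $\xi$ be any other point.

Since $-V_g=V_{-g}$, each $\kappa=(\phi,u)\in K$ lies in a subset of $K$ of the form $V_g\times\{u\}$. Put $F=g(\xi)$. Let $(O_i)$ be a decreasing base of clopen neighbourhoods of $\xi$ on which $g$ is constant. For $z^*\in F$, let $\phi_i$ equal $z^*$ on $O_i$ and $\phi$ elsewhere. Then $\kappa_i=(\phi_i,u)\in K$ and $J_\xi^*\kappa_i=z^*$. For $y=(\mu,a)\in D$, we have $|\kappa_i(y)-\kappa(y)|\leq2|\mu|(O_i)\to0$.

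(c) The separable dual $W^*$ has the Radon--Nikod\'ym property \cite{DU}. So Singer's representation theorem gives $M=C(\Delta;W)^*$. Thus $Y$ is isomorphic to the dual of the separable space $X=C(\Delta;W)\oplus c_0$, and $K\subset X$. By the bipolar theorem, $\cconv(K)$ is the unit ball of an equivalent norm on $X$ whose dual norm is that of $Y$. Finally, take $Q_\xi(\phi,u)=\phi(\xi)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $X$ be separable and $Y=Y(Z,\cF,b)$. Suppose that $\cL(X,Y)$ has the $\alpha$-BCP. Then there is a countable family $\cU$ of slices of $B_X$ such that, for every $R\in S_{\cL(X,Z)}$,
\[
\inf R(U,F)>\alpha\qquad\text{for some }U\in\cU\text{ and }F\in\cF.
\]
If $0<\alpha<\ubc(\cL(X,Y))$, then $\cU$ can be chosen of uniform depth.
\end{lemma}

\begin{proof}
Let $\cA$ be a set of $\alpha$-centres. For $A\in\cA$ and $j\in\N$, choose $\kappa\in K$ such that $f=A^*\kappa$ is nonzero and $\|f\|>\|A\|-1/j$. The slice
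\[
U_{A,j}:=\{x\in B_X:f(x)>\|f\|-1/j\}
\]
has depth at least $1/(j\|A\|)$. Let $\cU$ consist of these slices.

Fix $\xi$ as in Proposition~\ref{prop:construction}(b) for $D=\bigcup_{A\in\cA}A(X)$, and let $F_{A,j}\in\cF$ be the set associated with $\kappa$. For $x\in U_{A,j}$ and $z^*\in F_{A,j}$,
\[
\|A-J_\xi R\|\geq\lim_i\kappa_i(Ax-J_\xi Rx)=f(x)-z^*(Rx).
\]
Consequently,
\[
\inf R(U_{A,j},F_{A,j})\geq\|A\|-\|A-J_\xi R\|-2/j .
\]
Since $\|J_\xi R\|=1$, the right-hand side exceeds $\alpha$ for suitable $A$ and $j$. For the last assertion, use a bounded set of $\alpha'$-centres with $\alpha'>\alpha$, and a single $j$ with $2/j<\alpha'-\alpha$.
\end{proof}

For $z\in S_Z$ and $0<b<1$, put
\[
F(z,b):=\{z^*\in B_{Z^*}:z^*(z)\geq b\}.
\]
For every $v\in Z$ we have
\begin{equation}\label{eq:cap}
\inf_{z^*\in F(z,b)}z^*(v)\geq b-\|v-z\|.
\end{equation}
If $\{z_i\}$ is a countable symmetric dense subset of $S_Z$, then the family $\cF=\{F(z_i,b)\}$ is admissible and $h_\cF\geq b$ on $S_Z$. We denote the resulting space by $Y_b(Z)$. Thus $\ubc(Y_b(Z))\geq b$.

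\subsection{Counterexamples}
The domain in the first example resembles the preduals of $\ell_1$ constructed in \cite{BL}.

\begin{theorem}\label{thm:c0}
For every $0<b<1$ there is a space $X$ isomorphic to $c_0$ such that $\cL(X,Y_b(X))$ fails the $(-1)$-BCP.
\end{theorem}

\begin{proof}
Fix $\theta\in(b,1)$. Choose $\pi:\N\to\N$ with all fibres infinite, $\pi(1)=1$, and $\pi(n)<n$ for $n>1$. On $\ell_\infty$, let $Cx=x\circ\pi$ and
\[
G=(I-\theta C)^{-1}=\sum_{i\geq0}\theta^iC^i.
\]
Let $X=G(c_0)$ with the supremum norm. We apply Lemma~\ref{lem:transfer} to the identity of $X$. It suffices to find, for every slice $U$ of $B_X$ and every $z\in S_X$, elements $x\in U$ and $z^*\in F(z,b)$ with $z^*(x)=-1$.

Choose $k\in\N$ and $s\in\{\pm1\}$ with $\theta sz(k)>b$. Since $z-\theta Cz\in c_0$, we have $z(n)\to\theta z(k)$ as $n\to\infty$ in $\pi^{-1}(k)$. Hence $se_n^*\in F(z,b)$ for all large $n\in\pi^{-1}(k)$.

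The slice $U$ has nonempty interior, so it contains a point $x_0=Gd$ with $d$ finitely supported. Let $n>1$ lie beyond the support of $d$. The sets $D_i=\{l:\pi^i(l)=n\}$, $i\geq0$, are disjoint subsets of $[n,\infty)$, and $Ge_n=\sum_i\theta^i1_{D_i}$. Since $x_0=d+\theta Cx_0$, we have $x_0=\theta^ix_0(n)$ on $D_i$. Therefore
\[
x_n:=x_0-(s+x_0(n))\,Ge_n
\]
equals $-s\theta^i$ on $D_i$ and equals $x_0$ outside $\bigcup_iD_i$. So $x_n\in B_X$ and $se_n^*(x_n)=-1$. As $(Ge_n)$ is weakly null, $x_n\in U$ for all large $n$.
\end{proof}

Here $X^*$ is separable, so $\ubc(X^*)=1$. Such an example cannot have a dual range $Y=W^*$ with the BCP, because Theorem~\ref{thm:main} applies to $\cL(X,W^*)=\cL(W,X^*)$. For dual ranges, both indices must therefore be less than $1$. We will use the following approximate form of the Daugavet property of $L_1[0,1]$.

\begin{lemma}\label{lem:Lp}
Let $0<\beta<1$. If $p>1$ is close enough to $1$, then for all $f\in L_{p'}[0,1]$ and $g\in L_p[0,1]$ there are $u\in B_{L_p}$ and $v\in B_{L_{p'}}$ with
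\[
\int fu\geq\beta\|f\|_{p'},\qquad\int gv\geq\beta\|g\|_p,\qquad\int uv\leq-\beta.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ have norm one. Fix $N$ with $1-2/N>\beta$. Partition $[0,1]$ into $N$ sets, on each of which $|f|^{p'}$ has integral $1/N$. One of them, say $E$, satisfies $\int_E|g|^p\leq1/N$.

Let $u\in S_{L_p}$ norm $f1_E$, let $u^*\in S_{L_{p'}}$ norm $u$, and let $g^*\in S_{L_{p'}}$ norm $g$. Both $u$ and $u^*$ are supported in $E$. Put
\[
v=2^{-1/p'}\big(g^*1_{[0,1]\setminus E}-u^*\big).
\]
Then $\|v\|_{p'}\leq1$, and
\[
\int fu=N^{-1/p'},\qquad\int gv\geq2^{-1/p'}\big(1-N^{-1}-N^{-1/p}\big),\qquad\int uv=-2^{-1/p'}.
\]
As $p\to1$, the right-hand sides tend to $1$, $1-2/N$ and $-1$, respectively.
\end{proof}

\begin{theorem}\label{thm:dual}
For every $0<b<1$ there is a separable space $X$ with $\ubc(X^*)\geq b$ and $\bc(\cL(X,X^*))=-1$.
\end{theorem}

\begin{proof}
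Let $W$ be the $c_0$-sum of the spaces $L_p[0,1]$ over all rational $p>1$. Then $Z=W^*$ is separable. Let $\{z_i\}$ be a countable symmetric dense subset of $S_Z$, and put $F_i=F(z_i,b)\cap B_W$. The family $\cF=\{F_i\}$ is admissible, and $h_\cF\geq b$ on $S_Z$ by \eqref{eq:cap}. By Proposition~\ref{prop:construction}, $Y(Z,\cF,b)=X^*$ with $X$ separable and $\ubc(X^*)\geq b$.

Suppose that $\cL(X,X^*)$ has the $\alpha$-BCP for some $\alpha>-1$, and take $\cU$ from Lemma~\ref{lem:transfer}. Let $D\subset X^*$ be a countable set of functionals defining the slices in $\cU$. Choose $\eta\in\Delta$ as in Proposition~\ref{prop:construction}(b) for this $D$.

Each $U\in\cU$ contains some $\kappa\in K$, since $B_X=\cconv(K)$. The associated sequences $(\kappa_i)$ eventually lie in $U$. Hence
\begin{equation}\label{eq:fat}
\text{for each }U\in\cU\text{ there is $i$ with }Q_\eta(U)\supset F_i .
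\end{equation}

Fix $\beta$ with $\max\{b,-\alpha\}<\beta<1$, and a rational $p$ as in Lemma~\ref{lem:Lp}. Define the norm-one operator $P:W\to W^*$ by $\langle Pw,\tilde w\rangle=\int w_p\tilde w_{p'}$. Since $Q_\eta^*$ is an isometric embedding, $R=PQ_\eta$ also has norm one. Lemma~\ref{lem:transfer} and \eqref{eq:fat} give $i,j$ with $\inf P(F_i,F_j)>\alpha$.

Let $f$ be the component of $z_i$ acting on $L_p$, and let $g$ be the component of $z_j$ acting on $L_{p'}$. Take $u,v$ from Lemma~\ref{lem:Lp}. Then
\[
\sup\{z_i(w):w\in B_W,\ w_p=u\}\geq\beta\|f\|+(1-\|f\|)>b,
\]
so some $w\in F_i$ has $w_p=u$. In the same way, some $\tilde w\in F_j$ has $\tilde w_{p'}=v$. Now $\langle Pw,\tilde w\rangle\leq-\beta<\alpha$, a contradiction.
\end{proof}

\begin{remark}
For this space, Proposition~\ref{prop:index} shows that every point of $bB_X$ is an SCD point of $B_X$, while $0$ is not an SCD point of $B_{X\pten X}$. Thus Corollary~\ref{cor:main}(b) has no pointwise version.
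\end{remark}

\section{Applications to arbitrary range spaces}\label{sec:domains}

To prove the necessity of the conditions in Theorem~D, we need a converse to \eqref{eq:cap}.

\begin{lemma}\label{lem:cone}
Let $z\in S_Z$, $0<b<1$ and $v\in Z$. If $z^*(v)>\gamma$ for all $z^*\in F(z,b)$, then $\|v-tz\|<tb-\gamma$ for some $t\geq0$.
\end{lemma}

\begin{proof}
The compact convex set $\{(z^*(z),z^*(v)):z^*\in B_{Z^*}\}\subset\R^2$ is disjoint from $[b,\infty)\times(-\infty,\gamma]$. Strict separation gives $t,s\geq0$ with $\|tz-sv\|<tb-s\gamma$. Since $b<1$, we have $s\neq0$, and we divide by $s$.
\end{proof}

\subsection{BCP for all ranges}

\begin{theorem}\label{thm:cone}
For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cL(X,Y)$ has the BCP whenever $Y$ has the BCP.
\item[(ii)] For every closed subspace $N\neq X$ there is $x\notin N$ such that, for every $\eps>0$, the cone $N+(0,\infty)B(x,\eps)$ contains a slice of $B_X$.
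\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). By transfinite recursion, put $N_\beta=\overline{\operatorname{span}}\{x_\gamma:\gamma<\beta\}$. As long as $N_\beta\neq X$, choose $x_\beta$ as in (ii) for $N_\beta$; we may take $\|x_\beta\|=1$. By separability, the process reaches $X$ at a countable ordinal. For each $\beta$ and each $j\in\N$, choose
\[
S(B_X,f_{\beta,j},\delta_{\beta,j})\subset N_\beta+(0,\infty)B(x_\beta,1/j),\qquad\delta_{\beta,j}\leq1 .
\]
Let $\cU$ consist of the slices $S(B_X,f_{\beta,j},\delta_{\beta,j}/2)$. Let $\cV$ be a countable family of weak$^*$ slices of $B_{Y^*}$ with $h_\cV>0$ on $S_Y$.

Given $\|T\|=1$, let $\beta$ be the least ordinal with $Tx_\beta\neq0$. Then $T$ vanishes on $N_\beta$. Choose $V\in\cV$ with $c:=\inf_{y^*\in V}y^*(Tx_\beta)>0$, and $j$ with $1/j<c$. Write $f=f_{\beta,j}$ and $\delta=\delta_{\beta,j}$. Then $y^*(Tx)\geq0$ for all $x\in S(B_X,f,\delta)$ and $y^*\in V$.

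Put $t=\delta/4$. If $x\in S(B_X,f,\delta/2)$, then $(1-t)x-tx_\beta\in S(B_X,f,\delta)$. It follows that $(1-t)y^*(Tx)\geq tc$ for all $y^*\in V$. Lemma~\ref{lem:product} gives the BCP.

(i)$\Rightarrow$(ii). Suppose that (ii) fails for $N$, and let $q:X\to Z=X/N$ be the quotient map. For each $z\in S_Z$ there is $b(z)\in(0,1)$ such that the cone
\[
C(z)=(0,\infty)B(z,b(z))
\]
does not contain the image under $q$ of any slice of $B_X$. We may assume that $b(-z)=b(z)$.

By the Lindel\"of property, there is a countable symmetric dense set $\{z_i\}\subset S_Z$ such that the balls $B(z_i,b(z_i))$ cover $S_Z$. The family $\cF=\{F(z_i,b(z_i))\}$ is admissible, and $h_\cF>0$ on $S_Z$ by \eqref{eq:cap}. So $Y=Y(Z,\cF,1/2)$ has the BCP.

By (i) and Lemma~\ref{lem:transfer}, there are a slice $U$ and an index $i$ with $\inf q\big(U,F(z_i,b(z_i))\big)>0$. Lemma~\ref{lem:cone} with $\gamma=0$ gives $q(U)\subset C(z_i)$, a contradiction.
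\end{proof}

\begin{remark}
Condition (ii) holds if the denting points of $B_X$ span a dense subspace, since we may take any denting point outside $N$ as $x$. This contains \cite[Theorem~3.5(i)]{MPSS}, where strongly exposed points are used.

Condition (ii) fails for $X=c_0$ and $N=\{0\}$. Indeed, every slice of $B_{c_0}$ contains, for all large $n$, a unit vector with $n$th coordinate $1$. For $\|x\|=1$, $\eps<1/2$ and $n$ large, no such vector lies in $(0,\infty)B(x,\eps)$. Hence $\cL(c_0,Y)$ fails the BCP for some $Y$ with the BCP.
\end{remark}

\subsection{The index and the UBCP for all ranges}
We consider two conditions on $X$.
\begin{itemize}
\item[(D)] For every $\eps>0$, each slice of $B_X$ of depth $\eps$ contains a slice of diameter at most $\eps$.
\item[(UD)] Condition (D) holds, and the depth of the smaller slice can be chosen to depend only on $\eps$.
\end{itemize}
Condition (D) holds if and only if $B_X$ is the closed convex hull of its denting points. Indeed, by the Hahn--Banach theorem, the latter means that every slice contains a denting point, and this implies (D). Conversely, under (D) any slice contains a sequence of slices $U_n$ with $\overline{U_{n+1}}\subset U_n$ and diameters tending to $0$. Their common point is denting.

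\begin{theorem}\label{thm:dent}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item[(a)] $\bc(\cL(X,Y))=\bc(Y)$ for every $Y$ with the BCP if and only if $X$ satisfies \textup{(D)}.
\item[(b)] $\ubc(\cL(X,Y))=\ubc(Y)$ for every $Y$ if and only if $X$ satisfies \textup{(UD)}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} The inequalities ``$\leq$'' follow from Lemma~\ref{lem:descent}. Let $\alpha\in[0,1)$, and let $\cV$ be a countable family of weak$^*$ slices with $h_\cV>\alpha$ on $S_Y$. In case (b), assume that $\cV$ has uniform depth. Fix $0<\eps<1/3$.

For each $f\in S_{X^*}$, choose a slice $U_f\subset S(B_X,f,\eps)$ of diameter at most $\eps$, and a point $x_f\in U_f$. In case (b), choose these slices of uniform depth. By separability, there is a countable set $\Gamma\subset S_{X^*}$ such that $\{x_f:f\in\Gamma\}$ is dense in $\{x_f:f\in S_{X^*}\}$.

Let $\|T\|=1$, and take $y^*\in B_{Y^*}$ with $\|T^*y^*\|>1-\eps$. For $g=T^*y^*/\|T^*y^*\|$ we have $\|Tx_g\|>(1-\eps)^2$. So $\|Tx_f\|>1-2\eps$ for some $f\in\Gamma$. For a suitable $V\in\cV$,
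\[
\inf T(U_f,V)\geq\alpha(1-2\eps)-\eps>\alpha-3\eps .
\]
Lemmas~\ref{lem:slices} and~\ref{lem:product} now give the inequalities ``$\geq$''.

\emph{Necessity.} Let $Z=X\oplus_\infty\R$ and $Y=Y_{1/2}(Z)$, so that $\bc(Y)\geq\ubc(Y)\geq1/2$. Fix $0<\eps<1$ and put $\eta=\eps/16$. Apply Lemma~\ref{lem:transfer} with $\alpha=1/2-\eta$. We obtain a family $\cU$, which has uniform depth in case (b).

Given $f\in S_{X^*}$, consider the norm-one operator $Rx=(x/2,f(x))$. There are $U\in\cU$ and $z\in S_Z$ with $\inf R(U,F(z,1/2))>1/2-\eta$. For each $x\in U$, Lemma~\ref{lem:cone} gives $t\geq0$ with
\[
\max\{0,t-1\}\leq\|Rx-tz\|<\frac{t-1}{2}+\eta .
\]
Hence $|t-1|<2\eta$ and $\|Rx-z\|<4\eta$.

The first coordinate of $R$ shows that $U$ has diameter at most $16\eta=\eps$. Moreover, $\|Rx\|>1-4\eta>1/2$ forces $|f(x)|>1-4\eta$ for all $x\in U$. Since $U$ is convex, either $U$ or $-U$ is contained in $S(B_X,f,\eps)$. This proves (D) in case (a) and (UD) in case (b).
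\end{proof}

Recall that a set $E\subset S_X$ is \emph{uniformly strongly exposed} \cite{Lind} if there are $f_u\in S_{X^*}$, $u\in E$, with $f_u(u)=1$ and the following property. For every $\eps>0$ there is $\delta>0$ such that $S(B_X,f_u,\delta)\subset B(u,\eps)$ for all $u\in E$.

\begin{corollary}
Let $X$ be separable, and let $B_X$ be the closed convex hull of a uniformly strongly exposed set. Then $\cL(X,Y)$ has the UBCP if and only if $Y$ has it. In particular, $\cL(X,Y)$ has the UBCP whenever $X$ is separable and uniformly convex and $Y$ is separable.
\end{corollary}

\begin{proof}
Given $f\in S_{X^*}$ and $\eps>0$, choose $u\in E$ with $f(u)>1-\eps/2$. For the $\delta$ corresponding to $\eps/2$, the slice $S(B_X,f_u,\delta)$ has diameter at most $\eps$ and lies in $S(B_X,f,\eps)$. So (UD) holds, and Theorem~\ref{thm:dent}(b) applies. If $X$ is uniformly convex, we may take $E=S_X$.
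\end{proof}

Thus $\cL(X)$ has the UBCP for every separable uniformly convex $X$. In \cite{LS} this was proved under an additional approximation assumption.

On the range side, we have a complete answer only for the index. The equality $\bc(\cL(X,Y))=\bc(X^*)$ holds for every $X$ whose dual has the BCP if and only if $\bc(Y)=1$; this follows from Theorem~\ref{thm:main} and the choice $X=\R$. We do not have a counterpart of Theorem~\ref{thm:cone}.

\begin{question}
For which spaces $Y$ does $\cL(X,Y)$ have the BCP whenever $X^*$ has the BCP?
\end{question}

\end{document}
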